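\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\x}{\mathbf{x}}
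\newcommand{\y}{\mathbf{y}}
\newcommand{\eps}{\epsilon}

\title{Skeins, Clusters and Dilogarithm Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu, Schrader and Zaslow proved a pentagon relation for skein-valued dilogarithms on the closed torus. It was extended to all surfaces by Hu and by Nakamura. We show that the pentagon is one case of a general lifting theorem. Take any sequence of mutations of curves on an oriented surface, in which the mutated curve always meets each of the others with constant sign. Then the product of skein dilogarithms along the sequence is trivial if and only if the product of ordinary quantum dilogarithms is, and more generally the supports of the two products span the same cone. Thus every cluster periodicity gives an identity in the HOMFLYPT skein algebra. The sign condition cannot be dropped. We prove that it holds for all sequences when the curves lie on a punctured torus, come from a cubic graph on a closed surface, or form an acyclic quiver. The main tool is a Laurent phenomenon for skeins.
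\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Summary}

A sequence of quiver mutations determines an ordered product of quantum dilogarithms, and this product equals $1$ whenever the sequence is periodic \cite{Ke,KN}. The pentagon relation is the first of these identities. Suppose the quiver records the intersections of curves on an oriented surface $\Sigma$. Then the quantum torus in which the identities hold is the rank-one reduction of the HOMFLYPT skein algebra $\Sk(\Sigma)$, which governs the open curve counts of Ekholm and Shende \cite{ES}. The reduction identifies all homologous curves, and one would like to know how much of cluster theory survives without it.

In \cite{HSZ}, Hu, Schrader and Zaslow attached to a simple closed curve $c$ a skein-valued dilogarithm $Q_c$, the \emph{Baxter operator}; see also \cite{SS}. For curves $\x,\y$ crossing once and positively, they proved
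\begin{equation}\label{eq:pentagon}
Q_\x Q_\y=Q_\y Q_{\x+\y}Q_\x
\end{equation}
on the closed torus, and in every finite rank on the punctured torus. Their conjecture that \eqref{eq:pentagon} holds on all surfaces was proved by Hu \cite{Hu} and by Nakamura \cite{Na}. Ekholm, Longhi, Park and Shende \cite{ELPS} later used holomorphic curves to attach a skein element to each homotopy class of paths of Lagrangian surfaces in a cotangent bundle. These results leave open whether a general cluster identity lifts. Indeed, some exchange graphs have loops that are not products of squares and pentagons \cite{FST,KY}.

In this paper we settle the question for curves on an arbitrary surface. Call two curves \emph{coherent} if, after an isotopy, all their crossings have the same sign. Call a sequence $\bk$ of mutations coherent if at each step the mutated curve is coherent with all the others. We give each initial curve its own formal variable, and write $Q_\bk$ for the product of Baxter operators along $\bk$ and $\Phi_\bk$ for the product of quantum dilogarithms. Our main result, Theorem~\ref{thm:main}, says that for coherent $\bk$ \emph{the degrees occurring in $Q_\bk$ and in $\Phi_\bk$ span the same convex cone}. In particular,
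\[
Q_\bk=1\iff\Phi_\bk=1 .
\]
So every coherent period gives a skein identity (Corollary~\ref{cor:period}). The relation \eqref{eq:pentagon}, which we do not use, is the case of the $A_2$ quiver.

The hypothesis is sharp: the conclusion holds throughout a mutation class if and only if all curves in each of its seeds are coherent (Proposition~\ref{prop:sharp}). We call such a class \emph{nondegenerate}, adapting a notion of Shende, Treumann and Williams \cite{STW}. In Section~\ref{sec:nondeg} we prove nondegeneracy for arbitrary curves on the punctured torus, for cubic graphs on any closed surface, and for every seed with one coherent reddening sequence. The last case includes all acyclic configurations. For these seeds we obtain a skein-valued Donaldson--Thomas series, and a scattering diagram containing the whole cluster complex (Corollary~\ref{cor:scattering}). We do not compute the walls outside the cluster complex, nor do we decide which quivers come from nondegenerate seeds.

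The proof rests on a Laurent phenomenon for skeins (Theorem~\ref{thm:laurent}). It is modeled on the invariance of upper bounds \cite{BFZ} and on the two factorizations of a mutation used in \cite{HSZ}; noncommutative transformations of the same kind appear in \cite{BR,STW,GK}. It lets us show that certain Newton polytopes in rank $N$ are the $N$-fold dilates of those in rank one. We then let $N$ vary. The idea that finite rank might lead to the full skein algebra was suggested in \cite[Section 8]{HSZ}.

\section{Skeins}

Here we fix conventions and prove the facts about skeins needed later. Throughout, $\Sigma$ is a compact connected oriented surface, possibly with boundary.

\subsection{Baxter operators}

Put $\{n\}=q^{n/2}-q^{-n/2}$, and let $R$ be $\bC[q^{\pm1/2},a^{\pm1}]$ with all $\{n\}$, $n\geq1$, inverted. The skein module $\Sk(M)$ of an oriented three-manifold is the $R$-span of framed oriented links modulo three relations: $L_+-L_-=\{1\}L_0$, a positive kink is $a$, and the unknot is $(a-a^{-1})/\{1\}$. Stacking makes $\Sk(\Sigma)=\Sk(\Sigma\times I)$ an algebra graded by $H_1(\Sigma;\bZ)$. We fix signs so that a crossing between $L$ and $L'$ in the product $LL'$ is positive when the local intersection number $L\cdot L'$ is $+1$.

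A \emph{curve} is an isotopy class of oriented simple closed curves, framed by $\Sigma$. We write $-c$ for $c$ with the opposite orientation. Closed braids in an annulus span a copy of the ring of symmetric functions, and $P_{nc}$ denotes the $n$th power sum inserted along $c$. We abbreviate $P_c=P_{1c}$, which is the curve itself. Following \cite{HSZ}, set
\[
Q_c(t)=\exp\Big(\sum_{n\geq1}\frac{(-1)^{n+1}t^n}{n\{n\}}P_{nc}\Big),\qquad
E_c(t)=\exp\Big(\sum_{n\geq1}\frac{(-1)^{n+1}t^n}{n}P_{nc}\Big).
\]
Thus $E_c$ generates the elementary symmetric functions, and
\begin{equation}\label{eq:qdiff}
Q_c(qt)=E_c(q^{1/2}t)\,Q_c(t).
\end{equation}
Let $\tau_c=\tau_{-c}$ be the Dehn twist that acts on homology by $\gamma\mapsto\gamma+(\gamma\cdot c)c$.

\subsection{Crossing an annulus}

Let $A$ be an annular neighborhood of $c$. Any link $L$ can be arranged to meet $A\times I$ in $r$ horizontal arcs, at distinct heights, each crossing $c$ once. Let $\eta_i=\pm1$ be the contribution of the $i$th arc to $L\cdot c$. Write $L[x_1^{n_1}\cdots x_r^{n_r}]$ for the link in which the $i$th arc is replaced, at its own height, by a spiral making $n_i$ turns along $c$. Extend this notation linearly.

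\begin{lemma}\label{lem:annulus}
We have $\tau_cL[f]=L[f\prod_ix_i^{\eta_i}]$ for every Laurent polynomial $f$. Moreover, as series in $t$ and in $t^{-1}$ respectively,
\begin{align*}
Q_c(t)^{-1}\,L\,Q_c(t)&=L\Big[\prod_i(1+tx_i)^{\eta_i}\Big],\\
Q_{-c}(t^{-1})\,L\,Q_{-c}(t^{-1})^{-1}&=L\Big[\prod_i(1+t^{-1}x_i^{-1})^{\eta_i}\Big].
\end{align*}
\end{lemma}

\begin{proof}
The twist adds $\eta_i$ turns to the $i$th arc, which gives the first claim. For a single arc $\alpha$ of sign $\eta$, Morton's relation \cite[Theorem 4.2]{Mo} reads
\[
\alpha P_{nc}-P_{nc}\alpha=\eta\{n\}\,\alpha[x^n].
\]
Applying powers of $\tau_c$, we may replace $\alpha$ by any spiral. Now move $P_{nc}$ through the $r$ levels one at a time to get
\[
L[f]\,P_{nc}-P_{nc}\,L[f]=\{n\}\,L\Big[f\sum_i\eta_ix_i^n\Big].
\]
Replacing $c$ by $-c$ replaces $\eta_i$ by $-\eta_i$ and $x_i$ by $x_i^{-1}$. Exponentiating gives the two formulas.
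\end{proof}

\subsection{Reduction to finite rank}

Fix $N\geq1$. Map $R$ to $\bK=\bC((\hbar))$ by $q^{1/2}=e^{\hbar/2}$ and $a=e^{N\hbar/2}$. Consider the ribbon category of $U_\hbar(\mathfrak{gl}_N)$-modules that deform finite-dimensional algebraic representations of $GL_N$, with scalars extended to $\bK$. Let $\Sk_N(M)$ be its skein module, spanned by colored ribbon graphs modulo the relations that hold in a ball. Coloring by the vector representation $V$ gives a map $\Sk(M)\to\Sk_N(M)$. For $M=\Sigma\times I$ it is a homomorphism of graded algebras that commutes with Dehn twists.

Under this map the $k$th coefficient of $E_c(t)$ becomes $c$ colored by $\wedge^kV$ \cite{AM,Lu}. Let $D_c$ be $c$ colored by $\wedge^NV$. We have $\wedge^NV\otimes(\wedge^kV)^*\cong\wedge^{N-k}V$, and the double braiding of $\wedge^NV$ with $V$ is the scalar $q$. Hence in $\Sk_N(\Sigma)$,
\begin{equation}\label{eq:det}
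D_{-c}=D_c^{-1},\qquad E_c(t)=t^ND_c\,E_{-c}(t^{-1}),\qquad D_c\,u=q^{c\cdot u}\,u\,D_c
\end{equation}
for homogeneous $u$. The algebra $\Sk_1(\Sigma)$ is the quantum torus of $H_1(\Sigma;\bZ)$.

Introduce a variable $y_w$ for each conjugacy class $w$ of $\pi_1(\Sigma)$, including the trivial class $1$. For a link $L$, let $y^L$ be the product of the variables of its components.

\begin{lemma}\label{lem:classical}
Let $L_i$ be finitely many links and let $f_i\in\bC[\nu][[\hbar]]$. If $\sum_if_i(N,\hbar)L_i=0$ in $\Sk_N(\Sigma)$ for all $N$, then the polynomial $\sum_if_i(y_1,0)\,y^{L_i}$ is zero.
\end{lemma}

\begin{proof}
Let $W$ consist of $1$ and the classes of the components of the $L_i$. We first embed $\Sigma\times I$ in a handlebody $H$ in which these classes remain distinct. If $\partial\Sigma\neq\emptyset$, take $H=\Sigma\times I$.

If $\Sigma$ is closed, some homomorphism from $\pi_1(\Sigma)$ to a free group keeps the classes distinct. This is clear in genus at most one. In higher genus it is a theorem of Louder and Touikan \cite{LT}, valid for any finite set of conjugacy classes in a tower over a free group. (Here the tower is built on a one-holed torus, onto which the rest of $\Sigma$ retracts.) Realize the homomorphism by a map to a wedge of circles, transverse to their midpoints. Attach $2$-handles to one side of $\Sigma\times I$ along the preimages of the midpoints, and cap off the resulting surfaces by handlebodies. This produces a handlebody $H$ over which the map extends.

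Next we use the quantum holonomy map of $H$, as in \cite{BFK,GJS}. Let $\cO=\bigoplus_\lambda V_\lambda^*\otimes V_\lambda$ be the module of matrix coefficients, summed over the irreducible representations. It is free over $\bC[[\hbar]]$, and $\cO/\hbar\cO=\bC[GL_N]$. Cut $H$ into a ball along $g$ disks. A ribbon graph evaluates in the ball to a vector in $\bigotimes_{j=1}^g(U_j^*\otimes U_j)$, where $U_j$ is the product of the colors crossing the $j$th disk. Take its image in $\cO^{\otimes g}\otimes\bK$. Sliding a morphism through a disk does not change matrix coefficients, so this defines a linear map on $\Sk_N(H)$. A link is sent into $\cO^{\otimes g}$. Modulo $\hbar$, its image is the function on $\mathrm{Hom}(\pi_1(H),GL_N)$ given by the product of the traces of its components.

Our polynomial therefore vanishes at the point $(\operatorname{tr}\rho(w))_{w\in W}$, for every nonzero finite-dimensional representation $\rho$ of $\pi_1(H)$. These points are closed under addition. They span $\bC^W$, because free groups are conjugacy separable and the characters of a finite group span its class functions. So they are Zariski dense.
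\end{proof}

\begin{proposition}\label{prop:faithful}
An element of $\Sk(\Sigma)$ that vanishes in every $\Sk_N(\Sigma)$ is zero.
\end{proposition}

\begin{proof}
By Przytycki's theorem \cite{Pr}, $\Sk(\Sigma)$ has a basis of links $L_i$ such that the $y^{L_i}$ are the distinct monomials in the variables $y_w$, $w\neq1$. Expand a nonzero element in this basis and clear denominators. The substitution $q^{1/2}=e^{\hbar/2}$, $a=e^{\nu\hbar/2}$ embeds $\bC[q^{\pm1/2},a^{\pm1}]$ in $\bC[\nu][[\hbar]]$. Divide the coefficients by their largest common power of $\hbar$. The polynomial in Lemma~\ref{lem:classical} is then nonzero.
\end{proof}

\subsection{Coherent curves}

\begin{definition}
Two curves are \emph{coherent} if they have transverse representatives whose crossings all have the same sign. Disjoint curves are coherent.
\end{definition}

If $\gamma$ crosses $c$ only positively, Lemma~\ref{lem:annulus} shows that $Q_c(t)^{-1}P_\gamma Q_c(t)$ is a polynomial. We will need a converse.

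\begin{lemma}\label{lem:pole}
Suppose that for some $n_0$, the coefficient of $t^n$ in $Q_c(t)^{-1}P_\gamma Q_c(t)$ vanishes in $\Sk_N(\Sigma)$ for all $n\geq n_0$ and all $N$. Then $\gamma$ and $c$ are coherent.
\end{lemma}

\begin{proof}
Suppose not. Then $\Sigma$ has a hyperbolic metric in which $\gamma$ and $c$ are distinct geodesics, crossing with both signs. Lift the holonomy to $SL_2(\bR)$. Base $\pi_1(\Sigma)$ on $c$, and write the holonomy of $c$ as $C=\mathrm{diag}(\lambda,\lambda^{-1})$ with $|\lambda|>1$. Cut $\gamma$ at its crossings with $c$ and close up the pieces along $c$, obtaining holonomies $A_1,\dots,A_r$.

Distinct geodesics in the hyperbolic plane meet at most once, so $A_i$ carries the axis of $C$ to a different lift of $c$. By discreteness these two lifts have no common endpoint. Hence all four entries of $A_i$ are nonzero.

By Lemmas~\ref{lem:annulus} and~\ref{lem:classical}, the rational function
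\[
\operatorname{tr}\big(A_1(1+tC)^{\eta_1}\cdots A_r(1+tC)^{\eta_r}\big)
\]
is a polynomial. At $t=-\lambda$, however, $1+tC$ equals $\mathrm{diag}(1-\lambda^2,0)$, while $(1+tC)^{-1}$ has a simple pole with residue $\mathrm{diag}(0,\lambda)$. Let $r_-\geq1$ be the number of negative crossings. The coefficient of $(t+\lambda)^{-r_-}$ in the trace is a nonzero constant times one entry of each $A_i$. This is a contradiction.
\end{proof}

\section{Seeds and Mutations}

We now describe mutations of curves, and recall what is known about them in rank one.

\subsection{Seeds}

Fix a lattice $\Lambda$ with a homomorphism $d\mapsto[d]$ to $H_1(\Sigma;\bZ)$, and put $\langle d,d'\rangle=[d]\cdot[d']$. A \emph{marked curve} is a curve $c$ together with a nonzero $e\in\Lambda$ such that $[e]=[c]$. We denote it by $c$, and mark $-c$ by $-e$. A \emph{seed} is a family $\bs=(c_j)_{j\in J}$ of marked curves whose markings $e_j$ form a basis of $\Lambda$. Its quiver is given by the matrix $\langle e_i,e_j\rangle$. Any finite family of curves defines a seed with $\Lambda=\bZ^J$.

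Consider the $\Lambda$-graded algebras
\[
\cA=\bigoplus_{d\in\Lambda}\Sk(\Sigma)_{[d]}\,t^d,\qquad \cA_N=\bigoplus_{d\in\Lambda}\Sk_N(\Sigma)_{[d]}\,t^d .
\]
For a marked curve we write $Q_c=Q_c(t^e)$. The twist $\tau_c$ acts on $\Lambda$ by $d\mapsto d+\langle d,e\rangle e$. It therefore acts on marked curves and on these algebras, and it fixes $Q_c$ and $Q_{-c}$.

The algebra $\cA_1$ is the quantum torus with $X_dX_{d'}=q^{\langle d,d'\rangle/2}X_{d+d'}$. In it $Q_c$ becomes the quantum dilogarithm
\[
\Phi(X_e)=\prod_{i\geq0}(1+q^{i+1/2}X_e)^{-1}.
\]

\subsection{Mutation}

\begin{definition}
The \emph{mutation} of $\bs$ at $k\in J$ with sign $\eps=\pm1$ is the seed $\mu_k^\eps\bs=(c_j')$ with $c_k'=-c_k$ and, for $j\neq k$,
\[
c_j'=\begin{cases}\tau_{c_k}^{\eps}c_j&\text{if }\eps\langle e_j,e_k\rangle>0,\\ c_j&\text{otherwise.}\end{cases}
\]
The mutation is \emph{coherent} if $c_k$ is coherent with every $c_j$. A seed is \emph{nondegenerate} if every sequence of mutations starting from it is coherent.
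\end{definition}

Coherent mutations are those of \cite{STW}, and for cubic graphs they are the signed mutations of \cite{HSZ}. The inverse of $\mu_k^\eps$ is $\mu_k^{-\eps}$, and it is coherent if $\mu_k^\eps$ is. For a coherent mutation $\mu_k^+\bs=\tau_{c_k}\mu_k^-\bs$, so the coherence of a sequence does not depend on its signs.

Let $\bk$ be a sequence of $\ell$ mutations with signs $\eps_1,\dots,\eps_\ell$. Let $\gamma_s$ be $\eps_s$ times the curve mutated at step $s$, and let $f_s$ be the marking of $\gamma_s$. As in \cite{HSZ}, we call $\bk$ \emph{admissible} if some linear function $\delta:\Lambda\to\bR$ is positive on all the $f_s$. We can then form
\[
Q_\bk=Q_{\gamma_1}^{\eps_1}\cdots Q_{\gamma_\ell}^{\eps_\ell},\qquad
\Phi_\bk=\Phi(X_{f_1})^{\eps_1}\cdots\Phi(X_{f_\ell})^{\eps_\ell},
\]
as series supported in the monoid generated by the $f_s$. The reversed sequence is admissible for the same $\delta$, and its product is $Q_\bk^{-1}$.

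\subsection{Results from rank one}

Let $\Lambda^+$ be the monoid generated by the basis of $\bs$. By sign coherence \cite{DWZ}, the signs of any sequence from $\bs$ can be chosen, in a unique way, so that all $f_s\in\Lambda^+$. These are the \emph{tropical signs}, and with them the markings are the $c$-vectors. A sequence with tropical signs is a \emph{period} if its final basis is $\{e_j\}$ up to order. It is \emph{reddening} if its final basis is $\{-e_j\}$ up to order. The \emph{chamber} of a seed is the cone of $\theta\in\Lambda^*_\bR$ that are positive on its basis. We use the following facts about sequences with tropical signs.

\begin{itemize}
\item[(C1)] If $\bk$ and $\bk'$ end at the same unordered basis, then $\Phi_\bk=\Phi_{\bk'}$. See \cite[Section 5]{Ke} and \cite[Theorem 3.5]{KN}.
\item[(C2)] Let $\br$ be reddening, with $-e_j$ ending in position $\pi(j)$. Then $(k,\br,\pi(k))$ is reddening for the seed mutated at $k$ \cite[Section 3.2]{Mu}.
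\item[(C3)] At $q^{1/2}=1$, conjugation by $\Phi_\bk$ is the path-ordered product of the cluster scattering diagram along any generic path between the initial and final chambers \cite{GHKK}. Discarding all degrees outside $\bZ e_i+\bZ e_j$ gives the diagram of the subquiver on $\{i,j\}$ \cite{Mu}. For a reddening sequence, what remains is thus the composite, in some order, of the wall crossings for $1+X_{e_i}$ and $1+X_{e_j}$.
\end{itemize}

\section{The Laurent Phenomenon for Skeins}

Conjugation by a Baxter operator usually produces an infinite series. In this section we find elements that remain finite under every coherent sequence of mutations.

\subsection{Grading operators}

Let $\cB_N$ be obtained from $\cA_N$ by adjoining elements $K^m$, $m\in\Lambda^*$, with
\[
K^mK^{m'}=K^{m+m'},\qquad K^mu=q^{m(d)}uK^m\quad\text{for $u\in\cA_N$ of degree $d$}.
\]
We give $K^m$ degree $0$. For a marked curve $c$ put $\Delta_c=D_ct^{Ne}$, and extend $\tau_c$ to $\cB_N$ by
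\begin{equation}\label{eq:twistK}
\tau_c(K^m)=q^{Np^2/2}\Delta_c^p\,K^m,\qquad p=m(e).
\end{equation}
This is multiplicative in $m$ because $K^m\Delta_c=q^{Np}\Delta_cK^m$. To check the other relation, let $u$ have degree $d$ and put $b=\langle d,e\rangle$. Conjugation by $K^m$ multiplies $\tau_cu$ by $q^{m(d)+bp}$, and by \eqref{eq:det} conjugation by $\Delta_c^p$ multiplies it by $q^{-bp}$. So $\tau_c=\tau_{-c}$ is an automorphism of $\cB_N$.

\subsection{Regular elements}

From now on $\cB$ denotes either $\cA$ or $\cB_N$.

\begin{definition}
An element $u\in\cB$ is \emph{$c$-regular} if
\begin{equation}\label{eq:regular}
Q_c^{-1}\,u\,Q_c=\tau_c\big(Q_{-c}\,u\,Q_{-c}^{-1}\big)
\end{equation}
as formal sums over $\Lambda$. For a seed $\bs$, let $\cU(\bs)$ be the set of elements that are $c_j$-regular for every $j$.
\end{definition}

The left side of \eqref{eq:regular} is a series in $t^e$ and the right side is a series in $t^{-e}$. So if $u$ is $c$-regular, both sides are finite sums.

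Say that an invertible $\kappa\in\cB_N$ has \emph{charge $p\in\bZ$ along $c$} if conjugation by $\kappa$ sends $Q_{\pm c}(t^{\pm e})$ to $Q_{\pm c}(q^{\pm p}t^{\pm e})$. Thus $K^m$ has charge $m(e)$, and $\Delta_\gamma$ has charge $\gamma\cdot c$. Let $G_c$ be the set of $\kappa$ that have some charge $p$ and satisfy
\[
\tau_c\kappa=q^{Np^2/2}\Delta_c^p\,\kappa .
\]
Since $\kappa\Delta_c=q^{Np}\Delta_c\kappa$, this set is a group. It contains the nonzero scalars and all the $K^m$.

\begin{lemma}\label{lem:regular}
Let $c$ be a marked curve.
\begin{enumerate}
\item The $c$-regular elements form a subalgebra, graded by $\Lambda/\bZ e$.
\item If a link $L$ crosses $c$ only positively and $[L]=[d]$, then $Lt^d$ is $c$-regular.
\item An element of charge $p\geq0$ is $c$-regular if and only if it lies in $G_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both sides of \eqref{eq:regular} are algebra homomorphisms in $u$ that preserve degree modulo $e$. This gives (1). By Lemma~\ref{lem:annulus}, (2) is the identity $\prod_i(1+tx_i)=\prod_itx_i(1+t^{-1}x_i^{-1})$. For (3), equation \eqref{eq:qdiff} shows that the two sides of \eqref{eq:regular} are
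\[
\prod_{i=1}^pE_c(q^{i-1/2}t^e)\cdot\kappa\qquad\text{and}\qquad\prod_{i=1}^pE_{-c}(q^{1/2-i}t^{-e})\cdot\tau_c\kappa .
\]
By \eqref{eq:det}, the first product is the second times $q^{Np^2/2}\Delta_c^p$. The second product is invertible as a series in $t^{-e}$, so the claim follows.
\end{proof}

\begin{lemma}\label{lem:natural}
Let $\gamma$ and $c$ be coherent marked curves, and put $c'=\tau_\gamma c$. Then $u$ is $c$-regular if and only if $\tau_\gamma u$ is $c'$-regular.
\end{lemma}

\begin{proof}
Since $\tau_\gamma Q_{\pm c}=Q_{\pm c'}$, it is enough to show that $\tau_{c'}\tau_\gamma=\tau_\gamma\tau_c$. On $\cA$ and $\cA_N$ this is the usual relation between Dehn twists, so only $K^m$ remains.

The curves $\gamma$ and $c'$ are coherent, so one of $\pm\gamma$ crosses $c'$ only positively. The corresponding element $\Delta_{\pm\gamma}$ is a combination of closed braids along that curve. It is therefore $c'$-regular, and it has nonnegative charge. By Lemma~\ref{lem:regular}(3), $\Delta_\gamma\in G_{c'}$. Then \eqref{eq:twistK} shows that $\tau_\gamma K^m\in G_{c'}$. The charge of $\tau_\gamma K^m$ along $c'$ equals the charge $p$ of $K^m$ along $c$. Thus
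\[
\tau_{c'}\tau_\gamma K^m=q^{Np^2/2}\Delta_{c'}^p\,\tau_\gamma K^m=\tau_\gamma\tau_cK^m.\qedhere
\]
\end{proof}

\subsection{Invariance under mutation}

\begin{theorem}\label{thm:laurent}
Suppose the mutation of $\bs$ at $k$ is coherent, and put $c=c_k$. For either sign $\eps$, the map
\[
u\longmapsto u^\eps:=Q_{\eps c}^{-\eps}\,u\,Q_{\eps c}^{\eps}
\]
is an isomorphism $\cU(\bs)\to\cU(\mu_k^\eps\bs)$.
\end{theorem}

\begin{proof}
Let $u\in\cU(\bs)$. Regularity for $c$ says that $u^+$ and $u^-$ are finite and $u^+=\tau_cu^-$. Consequently
\[
Q_{-c}^{-1}\,u^+Q_{-c}=\tau_cu=\tau_c\big(Q_c\,u^+Q_c^{-1}\big).
\]
So $u^+$ is $(-c)$-regular, and then so is $u^-=\tau_c^{-1}u^+$.

Now let $j\neq k$. Choose a sign $\sigma$ such that $\sigma c$ crosses $c_j$ only positively, taking $\sigma=\eps$ if the two curves are disjoint. By Lemma~\ref{lem:regular}(2), every coefficient of $Q_{\sigma c}^{\pm1}$ is $c_j$-regular. The vector $e_k$ has infinite order in $\Lambda/\bZ e_j$. Hence each $\Lambda/\bZ e_j$-homogeneous piece of $u^\sigma$ is a finite sum of products of $c_j$-regular elements. Since $u^\sigma$ is finite, it is $c_j$-regular.

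If $\sigma=\eps$, then $\eps\langle e_j,e_k\rangle\leq0$ and $c_j'=c_j$, as required. If $\sigma=-\eps$, then $c_j'=\tau_c^\eps c_j$ and $u^\eps=\tau_c^\eps u^\sigma$, which is $c_j'$-regular by Lemma~\ref{lem:natural}. Thus $u^\eps\in\cU(\mu_k^\eps\bs)$. The inverse mutation gives the inverse map.
\end{proof}

\begin{remark}
In particular, let $L$ be a link that crosses all curves of $\bs$ only positively. Then $Q_\bk^{-1}LQ_\bk$ is a finite combination of links for every coherent admissible $\bk$. Such links need not be plentiful, which is why we introduced the $K^m$.
\end{remark}

\section{Skein Dilogarithm Identities}

We are now ready to compare $Q_\bk$ with $\Phi_\bk$.

\subsection{Newton polytopes}

The Newton polytope of a nonzero element of $\cB_N$ is the convex hull of the degrees that occur in it. Let $m\in\Lambda^*$ be nonnegative on the basis of $\bs$. Then $K^m\in\cU(\bs)$ by Lemma~\ref{lem:regular}(3). So for a coherent admissible sequence $\bk$, Theorem~\ref{thm:laurent} shows that $Q_\bk^{-1}K^mQ_\bk$ is a finite sum in $\cA_NK^m$. Let $\Pi_N(m)$ be its Newton polytope.

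\begin{lemma}\label{lem:polytope}
We have $\Pi_N(m)=N\cdot\Pi_1(m)$. Moreover, the Newton polytope in rank one is unchanged by setting $q^{1/2}=1$.
\end{lemma}

\begin{proof}
We use induction on the length of $\bk$, starting from the polytope $\{0\}$. Consider one mutation with sign $\eps$ at a curve $c$ marked by $e$. Let $\Pi$ and $\Pi'$ be the polytopes of the elements $u$ and $u^\eps$ before and after it. By regularity,
\[
u^\eps=Q_{\eps c}^{-\eps}\,u\,Q_{\eps c}^{\eps}=Q_{-\eps c}^{\eps}\,(\tau_c^\eps u)\,Q_{-\eps c}^{-\eps}.
\]
By \eqref{eq:twistK}, the automorphism $\tau_c^\eps$ moves the degrees of $\cA_NK^m$ by the affine bijection
\[
T_N(d)=d+\eps\big(\langle d,e\rangle+Nm(e)\big)e .
\]
Let $\theta\in\Lambda_\bR^*$. If $\theta(\eps e)>0$, the first conjugation only adds terms on which $\theta$ is larger. If $\theta(\eps e)<0$, the same is true of the second. Therefore
\[
\min_{\Pi'}\theta=\begin{cases}\min_{\Pi}\theta&\text{if }\theta(\eps e)>0,\\ \min_{T_N(\Pi)}\theta&\text{if }\theta(\eps e)<0.\end{cases}
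\]
These values determine $\Pi'$. Since $T_N(Nd)=NT_1(d)$, the first claim follows. In rank one, both conjugations and the twist are defined over $\bZ[q^{\pm1/2}]$. So the same recursion holds at $q^{1/2}=1$, which gives the second claim.
\end{proof}

This recursion is the mutation of polytopes studied in \cite{ACGK}.

\subsection{The lifting theorem}

For a series $g=\sum_dg_dt^d$, let $\Cone(g)\subset\Lambda_\bR$ be the convex cone spanned by those $d$ with $g_d\neq0$.

\begin{theorem}\label{thm:main}
Let $\bk$ be a coherent admissible sequence of mutations of a seed on $\Sigma$. Then
\[
\Cone(Q_\bk)=\Cone(\Phi_\bk).
\]
This cone is spanned by the polytopes $\Pi_1(m_j)$, where $(m_j)$ is dual to the initial basis. In particular, $Q_\bk=1$ in the HOMFLYPT skein algebra if and only if $\Phi_\bk=1$ in the quantum torus.
\end{theorem}

\begin{proof}
Let $\mathsf C$ be the cone spanned by the $\Pi_1(m_j)$. In rank $N$, write $Q_\bk=\sum_dg_dt^d$ and $Q_\bk^{-1}K^{m_j}Q_\bk=F_jK^{m_j}$. The polynomial $F_j=\sum_dF_{j,d}t^d$ has constant term $1$, and $\delta$ is positive on its other degrees. It satisfies
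\begin{equation}\label{eq:F}
Q_\bk F_j=K^{m_j}Q_\bk K^{-m_j}=\sum_dq^{m_j(d)}g_dt^d .
\end{equation}
For $N=1$ this shows that $F_j$ is supported in $\Cone(\Phi_\bk)$. Hence
\[
\mathsf C\subset\Cone(\Phi_\bk)\subset\Cone(Q_\bk).
\]

For any $N$, Lemma~\ref{lem:polytope} shows that $F_j$ is supported in $\mathsf C$. Comparing coefficients in \eqref{eq:F} gives
\[
(q^{m_j(d)}-1)\,g_d=\sum_{d'\neq0}g_{d-d'}F_{j,d'} .
\]
Given $d\notin\mathsf C$, choose $j$ with $m_j(d)\neq0$. If $F_{j,d'}\neq0$, then $d'\in\mathsf C$, and so $d-d'\notin\mathsf C$. Induction on $\delta(d)$ now gives $g_d=0$ in $\Sk_N(\Sigma)$. This holds for every $N$. By Proposition~\ref{prop:faithful}, the coefficient of $t^d$ in $Q_\bk$ vanishes in $\Sk(\Sigma)$. Thus $\Cone(Q_\bk)\subset\mathsf C$.
\end{proof}

\begin{corollary}\label{cor:period}
Let $\bk$ and $\bk'$ be coherent sequences from $\bs$, with tropical signs, that end at the same unordered basis. Then $Q_\bk=Q_{\bk'}$. In particular, every coherent period satisfies
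\[
Q_{\gamma_1}^{\eps_1}\cdots Q_{\gamma_\ell}^{\eps_\ell}=1 .
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} and (C1) to the reverse of $\bk$ followed by $\bk'$.
\end{proof}

\begin{example}
Let $\x$ and $\y$ cross once and positively, and write $\x+\y=\tau_\y\x$. The two sequences
\[
(\x,\y)\to(-\x,\y)\to(-\x,-\y),\qquad (\x,\y)\to(\x+\y,-\y)\to(-\x-\y,\x)\to(-\y,-\x)
\]
are coherent. Corollary~\ref{cor:period} gives the pentagon relation \eqref{eq:pentagon}.
\end{example}

\begin{remark}
Suppose $\delta$ factors through $H_1(\Sigma;\bZ)$. Then we may specialize $t^d$ by any character $\Lambda\to R^\times$, and obtain identities in the completed skein algebra used in \cite{HSZ}.
\end{remark}

\subsection{Coherence is necessary}

\begin{proposition}\label{prop:sharp}
A seed is nondegenerate if and only if $\Cone(Q_\bk)=\Cone(\Phi_\bk)$ for every admissible sequence $\bk$ in its mutation class.
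\end{proposition}

\begin{proof}
One direction is Theorem~\ref{thm:main}. For the other, let $\bs$ be a seed in the class with two curves $c_i,c_j$ that are not coherent. We may assume $b=\langle e_i,e_j\rangle\geq0$. Start at $\mu_j^+\bs$ and apply $\mu_j^-$, $\mu_i^+$, $\mu_j^+$ in turn. This sequence is admissible, and
\[
Q_\bk=Q_{c_j}^{-1}Q_{c_i}Q_{c_j}.
\]
In rank one the product is supported in the cone spanned by $e_i$ and $e_i+be_j$. By Lemma~\ref{lem:pole}, $Q_\bk$ has terms of degree $e_i+ne_j$ with $n$ arbitrarily large.
\end{proof}

When $b=0$, the proof shows that $Q_{c_i}$ and $Q_{c_j}$ do not commute, although their rank-one reductions do. So Corollary~\ref{cor:period} also fails without coherence.

\section{Nondegenerate Seeds}\label{sec:nondeg}

We next give three classes of seeds to which Theorem~\ref{thm:main} applies with no condition on the sequence. Unlike \cite{STW}, we allow arbitrary isotopies of the curves, and not only those that lift to Legendrian isotopies.

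\subsection{The punctured torus}

On the closed or once-punctured torus, every curve is trivial, peripheral, or isotopic to a straight line. Any two curves are therefore coherent, and \emph{every seed is nondegenerate}. For the closed torus, compare \cite{STW}.

\subsection{Cubic graphs}

Let $\Gamma$ be the cubic graph dual to an ideal triangulation of a closed oriented surface with marked points. As in \cite{HSZ}, let $S_\Gamma$ be the double cover branched at the vertices of $\Gamma$, with sheets exchanged across the edges.

An edge $e$ that is not a loop lifts to a curve $c_e$, oriented as part of the boundary of the upper sheet. Two such curves cross once over each common vertex, with sign given by the cyclic order there. If $f$ is a loop, let $f^\sharp$ be the other edge at its vertex and put $c_f=c_{f^\sharp}$. This defines a seed $\bs_\Gamma$ on $S_\Gamma$, whose quiver is that of the triangulation \cite{FST}.

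\begin{proposition}\label{prop:cubic}
The seed $\bs_\Gamma$ is nondegenerate.
\end{proposition}

\begin{proof}
Suppose two edges $e,f$, neither a loop, give crossings of both signs. Then they bound a bigon face. Its two lifts give an isotopy from $c_f$ to $-c_e$. So the curves of $\bs_\Gamma$ are pairwise coherent for every $\Gamma$. It remains to see that a mutation gives the curves of another graph, up to homeomorphism and relabeling. Mutation at a loop $f$ differs from mutation at $f^\sharp$ only by relabeling, so we consider an edge $e$ that is not a loop.

Let $\Gamma'$ be the flip of $\Gamma$ at $e$. We use the homeomorphism $S_{\Gamma'}\to S_\Gamma$ of \cite[Section 5.2]{HSZ}, whose construction is local near $e$. It takes the curve of the new edge to $-c_e$. It splices a copy of $c_e$ into the other lifted edges at their crossings of one chosen sign. We check the mutation rule for each edge $f\neq e$.
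\begin{itemize}
\item If $f$ is a loop in neither graph, its crossings with $c_e$ all have the same sign. So $c_f$ is fixed or Dehn twisted, as the rule requires.
\item If $f$ is a loop in both graphs, it follows the edge $f^\sharp\neq e$.
\item If $f$ is a loop only in $\Gamma'$, then $e$ and $f$ bound a bigon in $\Gamma$. The curve $c_f=-c_e$ is fixed by the mutation. It equals the curve of the new edge, which is $f^\sharp$ in $\Gamma'$.
\item If $f$ is a loop only in $\Gamma$, the previous case applies in reverse.\qedhere
\end{itemize}
\end{proof}

\begin{example}
For a closed surface of positive genus with two marked points, the exchange graph has loops that are not generated by squares and pentagons. Kim and Yamazaki \cite{KY} exhibit one of length $32$ in genus one. By Proposition~\ref{prop:cubic} and Corollary~\ref{cor:period}, all of these loops give identities of Baxter operators on $S_\Gamma$.
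\end{example}

\subsection{Reddening sequences}

The Laurent phenomenon can itself be used to prove coherence.

\begin{theorem}\label{thm:reddening}
A seed that has one coherent reddening sequence is nondegenerate.
\end{theorem}

\begin{proof}
Let $\br$ be such a sequence, from $\bs$ to $\bs'$. We first show that any two curves $c_i,c_j$ of $\bs$ are coherent.

Put $m=-m_j$, which is nonnegative on the basis of $\bs'$. Theorem~\ref{thm:laurent}, applied to the reverse of $\br$, shows that $u=Q_\br K^mQ_\br^{-1}$ lies in $\cU(\bs)$ in every rank $N$. It is supported in $\Lambda^+$, with constant term $K^m$. Let $v$ be the part of $u$ with degrees in $\bZ e_i+\bZ e_j$. By Lemma~\ref{lem:regular}(1), $v$ is regular for both $c_i$ and $c_j$.

After exchanging the names $i$ and $j$ if necessary, we may assume that the wall crossing for $e_i$ acts first in (C3). It fixes $K^m$. So in rank one, at $q^{1/2}=1$, we have $v=(1+X_{e_j})K^m$. The Newton polytope of $v$ is a face of that of $u$. By Lemma~\ref{lem:polytope}, in rank $N$ it is the segment $[0,Ne_j]$.

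Now $Q_{c_j}^{-1}vQ_{c_j}$ equals $K^m$ plus terms whose degrees are positive multiples of $e_j$. On the other hand, \eqref{eq:twistK} shows that $\tau_{c_j}v$ has degrees in $[-Ne_j,0]$. By \eqref{eq:regular}, no positive multiples occur. Hence
\[
v=Q_{c_j}K^mQ_{c_j}^{-1}=E_{c_j}(q^{-1/2}t^{e_j})\,K^m .
\]
Since $m(e_i)=0$, the element $K^{-m}$ is $c_i$-regular. So $vK^{-m}$ is $c_i$-regular, and so is its homogeneous piece $q^{-1/2}P_{c_j}t^{e_j}$. By \eqref{eq:regular}, $Q_{c_i}^{-1}P_{c_j}Q_{c_i}$ has degree at most $\langle e_j,e_i\rangle$ in $t^{e_i}$, in every rank. Lemma~\ref{lem:pole} shows that $c_i$ and $c_j$ are coherent.

Reversing the orientation of $\Sigma$ exchanges $\mu^+$ with $\mu^-$. On the oppositely oriented surface, the reverse of $\br$ is therefore a coherent reddening sequence for $\bs'$. So the curves of $\bs'$ are pairwise coherent as well. It follows that for any $k$, the reddening sequence $(k,\br,\pi(k))$ of (C2) is coherent. Thus the hypothesis of the theorem is preserved by mutation, and the first part of the proof applies to every seed in the class.
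\end{proof}

\begin{corollary}\label{cor:acyclic}
A seed of pairwise coherent curves whose quiver is acyclic is nondegenerate.
\end{corollary}

\begin{proof}
Order the curves so that $\langle e_i,e_j\rangle\geq0$ for $i<j$. Mutate them once each, in this order, with positive signs. Each step only reverses one curve, so the sequence is coherent and reddening.
\end{proof}

Every acyclic quiver arises in this way, by plumbing annuli. So every period of every acyclic quiver has a skein lift. With our notion of isotopy, Corollary~\ref{cor:acyclic} answers a problem posed in \cite{STW}. Casals and Gao \cite{CG} proved nondegeneracy for configurations coming from positive braids, using quivers with potential.

\section{Skein Scattering}

Finally, we apply the full statement of Theorem~\ref{thm:main} to the skein-valued scattering diagrams proposed in \cite[Section 6.1]{HSZ}.

Let $g$ be a series supported in $\Lambda^+$ with constant term $1$, and let $\theta\in\Lambda_\bR^*$. Solving degree by degree gives a unique factorization $g=g_-g_0g_+$ in which $g_--1$, $g_0-1$ and $g_+-1$ are supported where $\theta$ is negative, zero and positive, respectively. As $\theta$ varies, the factors $g_0$ form a consistent scattering diagram \cite{KS}.

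\begin{corollary}\label{cor:scattering}
Suppose $\bs$ has a coherent reddening sequence. Then $g=Q_\br$ is the same for all reddening sequences $\br$. Let $\bk$ be any sequence with tropical signs, from $\bs$ to $\bs'=(c_j')$.
\begin{enumerate}
\item If $\theta$ lies in the chamber of $\bs'$, then $g_-=Q_\bk$ and $g_0=1$.
\item If $e_j'\in\Lambda^+$ and $\theta$ is interior to the facet $\theta(e_j')=0$ of that chamber, then $g_0=Q_{c_j'}$.
\end{enumerate}
\end{corollary}

\begin{proof}
All sequences are coherent by Theorem~\ref{thm:reddening}, so $g$ is well defined by Corollary~\ref{cor:period}.

Let $\mathsf C'$ be the cone spanned by the basis of $\bs'$, and let $\theta$ be a generic point of its chamber. A segment from the initial chamber to $\theta$ crosses only walls $d^\perp$, $d\in\Lambda^+$, with $\theta(d)<0$. By (C3) and Lemma~\ref{lem:polytope}, $\theta$ is nonpositive on the polytopes that span $\Cone(Q_\bk)$ in Theorem~\ref{thm:main}. Since this holds for all such $\theta$, we get $\Cone(Q_\bk)\subset-\mathsf C'$. Now apply the same argument to the reverse of $\bk$ followed by $\br$, using a segment from $\theta$ to the final chamber of $\br$. It gives $\Cone(Q_\bk^{-1}g)\subset\mathsf C'$. This proves (1).

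For (2), let $\bk'$ be $\bk$ followed by $\mu_j^+$, and write
\[
g=Q_\bk\cdot Q_{c_j'}\cdot(Q_{\bk'}^{-1}g).
\]
By the inclusions just proved, $\theta\leq0$ on the support of the first factor and $\theta\geq0$ on that of the third. In both cases equality can hold only at nonpositive multiples of $e_j'$. The only such multiple in $\Lambda^+$ is $0$, so this is the required factorization.
\end{proof}

We may call $g$ the \emph{skein-valued Donaldson--Thomas series} of $\bs$. Its rank-one reduction is Keller's invariant \cite{Ke}.

\begin{example}
Let $\x$ and $\y$ cross $b\geq2$ times, always positively, so that $g=Q_\x Q_\y$. Put $\x_0=\x$, $\y_0=\y$, $\x_{-1}=-\y$, $\y_{-1}=-\x$, and define
\[
\x_{r+1}=\tau_{\x_r}^{-1}(-\x_{r-1}),\qquad \y_{r+1}=\tau_{\y_r}(-\y_{r-1}).
\]
These are the curves on the walls of the cluster complex of the $b$-Kronecker quiver. Factoring $g$ by slope, Corollary~\ref{cor:scattering} gives
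\[
Q_\x Q_\y=\big(Q_{\y_0}Q_{\y_1}Q_{\y_2}\cdots\big)\,Z\,\big(\cdots Q_{\x_2}Q_{\x_1}Q_{\x_0}\big),
\]
where $Z$ is supported on the degrees $(d_1,d_2)$ with $d_1^2+d_2^2\leq b\,d_1d_2$. For $b=2$ this is a single ray. We do not give a closed formula for $Z$.
\end{example}

\end{document}
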